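# An Upper Bound on the Muon Electric Dipole Moment in the CP-violating MSSM with Nonuniversal Slepton Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the electric dipole moments (EDMs) of the muon and the electron in the minimal supersymmetric standard model (MSSM) with nonuniversal soft terms. For a common gaugino phase, and under two mild conditions on mass ratios, the one-loop and two-loop electron EDMs induced by the phase of $\mu$ have the same sign. This gives a bound on $|d_\mu/d_e|$ that holds however heavy the selectrons are. When the higgsino is light compared with the smuons, the bound contains no slepton mass and is optimal to within 16%. For $M_2\le2M_1$, $|\mu|$ below the smuon masses and charginos above 200 GeV, this phase gives $|d_\mu|<3\times10^{-24}\,e\cdot$cm for any $\tan\beta$ if $m_A$ is at most ten times the lighter chargino mass. It gives $|d_\mu|<9\times10^{-24}\,e\cdot$cm for any $m_A$ if $\tan\beta\le10$. We bound the phases of the slepton sector separately, assuming an absolutely stable vacuum.

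## 1 Introduction

The direct limit on the muon EDM is now [1]
$$|d_\mu|<1.1\times10^{-19}\;e\cdot{\rm cm},$$
and molecular experiments give an indirect limit about an order of magnitude lower [2]. The muEDM experiment at PSI aims at $6\times10^{-23}\,e\cdot$cm [3]. For the electron, the limit is [4]
$$|d_e|<4.1\times10^{-30}\;e\cdot{\rm cm}.$$
If EDMs scale with the lepton mass, this implies $|d_\mu|<8.5\times10^{-28}\,e\cdot$cm. The question is how strongly supersymmetry can violate that scaling.

Feng, Matchev and Shadmi [5] identified three sources of violation: nondegenerate sleptons, nonproportional trilinear terms and flavor mixing. The last two were studied further in Refs. [6–8]. Feng, Huang, Li, Zhang and Zhao [9] combined the constraints from $d_e$, the muon magnetic moment and rare $\tau$ decays. With $\arg\mu=0$ and a fixed slepton spectrum, they found numerically $|d_\mu|\lesssim10^{-23}\,e\cdot$cm.

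The first source acts through the phase of $\mu$. Ref. [5] used only the one-loop electron EDM, so its limit on $d_\mu$ weakens without end as the selectrons become heavy. Barr–Zee diagrams [10] with chargino loops survive in that limit [11–13]. The closest work to ours is that of Cheung, Kong and Lee [14], who included these diagrams. For heavy selectrons they bounded the two-loop part of $d_\mu$, but not its much larger one-loop part. Later studies of the phases assumed slepton universality [15]. We know of no bound on $d_\mu$ that is uniform in the slepton masses.

In this work we derive such a bound. The loop amplitudes themselves are known. The new steps are a proof that the one-loop and two-loop terms of $d_e$ cannot cancel, and a nearly optimal bound on the resulting ratio $d_\mu/d_e$.

Section 2 defines the model and Section 3 gives the dipole moments. The bound is derived in Section 4 and evaluated in Section 5. Section 6 summarizes, and the appendices contain the longer calculations.

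## 2 The MSSM with nonuniversal slepton soft terms

In the basis of diagonal lepton masses, the relevant terms are
$$
\begin{aligned}
{\cal W}&=\mu\hat H_u\hat H_d+y_i\hat H_d\hat L_i\hat E_i,\\
-{\cal L}_{soft}&=\tilde L^\dagger{\bf m}_L^2\tilde L+\tilde E^\dagger{\bf m}_R^2\tilde E+\Big[a_{ij}H_d\tilde L_i\tilde E_j+\tfrac12M_1\tilde B\tilde B+\tfrac12M_2\tilde W\tilde W+h.c.\Big].
\end{aligned}\tag{1}
$$
We take $M_1$, $M_2$ and the Higgs expectation values real and positive, with $\tan\beta\ge1$ and $m_i=y_iv_d$. We write $\mu=|\mu|e^{i\phi}$.

As in Ref. [9], the selectrons do not mix with the other generations, and $a_{11}$ is real. In the smuon–stau block, ${\bf m}_L^2$ and ${\bf m}_R^2$ are arbitrary positive Hermitian matrices, with smallest eigenvalues $m_L^2$ and $m_R^2$. The matrix $a$ is arbitrary in this block. The left–right mass matrix is
$$X=\mu\tan\beta\;{\rm diag}(m_i)-v_d\,a.\tag{2}$$

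We abbreviate
$$m_\chi=\min(|\mu|,M_2),\qquad t=g'/g,\qquad\eta=t^2M_2/M_1,\qquad\alpha_2=g^2/4\pi,\qquad\bar z=1-z.$$

We work at leading order. Diagrams with a slepton on the open line are kept at one loop, and the others at two loops. Gaugino–higgsino and left–right mixing are treated to first order, and the heavy Higgs doublet has a common mass $m_A$. Flavor mixing is treated exactly. Our inequalities are exact statements about these amplitudes.

The EDM of a lepton $\ell$ has three parts,
$$d_\ell=d_\ell^\phi+d_\ell^S+d_\ell^{sf}.\tag{3}$$
The first is proportional to $\sin\phi$. The second is the remainder of the one-loop bino diagram. The third comes from Barr–Zee diagrams with sfermion loops [16]. It is proportional to $m_\ell$, and it vanishes when the trilinear terms do.

## 3 The muon and electron electric dipole moments

Up to an overall sign convention, the first part is
$$d_\ell^\phi=\frac{e\,g^4m_\ell\tan\beta\sin\phi}{(16\pi^2)^2|\mu|M_2}\Big[\frac{\pi}{\alpha_2}H_\ell+\Lambda\Big].\tag{4}$$
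Here $H_\ell$ is the one-loop coefficient and $\Lambda$ is the flavor-independent two-loop coefficient.

The one-loop term consists of the five mass-insertion diagrams of Refs. [5, 17]. The chargino and neutralino loop functions are $\int_0^1dz\,z^2/(zM^2+\bar zm^2)$ and $\int_0^1dz\,z\bar z/(zM^2+\bar zm^2)$, and each insertion takes a divided difference of them. Define
$$
\begin{gathered}
u(M,m)=\frac{zM^2}{zM^2+\bar zm^2},\qquad G^{L,R}=(z\,{\bf m}_{L,R}^2+\bar zM_1^2)^{-1},\\
h(M,m)=2\int_0^1dz\,(3z-1)\,u(|\mu|,m)\,u(M,m),\\
n(M,m)=2\int_0^1dz\,\bar z\,u(|\mu|,m)\,u(M,m).
\end{gathered}\tag{5}
$$
In $3z-1=2z-\bar z$, the first term comes from the chargino and the second from the neutral wino. The diagrams then sum to
$$
\begin{gathered}
H_\ell=\langle h(M_2,m)\rangle_L+\eta\big[\langle n(M_1,m)\rangle_L-2\langle n(M_1,m)\rangle_R+b_\ell\big],\\
b_\ell=4|\mu|^2M_1^2\int_0^1dz\,z^2\bar z\,G^L_{\ell\ell}G^R_{\ell\ell}.
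\end{gathered}\tag{6}
$$
The brackets average over the eigenvalues of ${\bf m}^2_{L,R}$, weighted by the squared overlaps with flavor $\ell$. For equal masses $H_\ell=(5+t^2)/6$, which is the familiar result [17].

The remainder of the bino diagram is
$$d_\ell^S=\frac{eg'^2M_1}{16\pi^2}\int_0^1dz\,z^2\bar z\;{\rm Im}\Big[(G^LXG^R)_{\ell\ell}-m_\ell\,\mu\tan\beta\,G^L_{\ell\ell}G^R_{\ell\ell}\Big].\tag{7}$$
It vanishes for the electron.

The two-loop term is due to a gauge boson and a Higgs boson attached to a gaugino–higgsino loop [11–13]. In Appendix B we obtain it in the form
$$\Lambda=\int_0^1dz\int_0^\infty dk^2\,\frac{|\mu|^2M_2^2}{D_\mu D_2}\sum_{V=\gamma,Z,W}K_V\,w_V,\tag{8}$$
where
$$D_\mu=|\mu|^2+z\bar zk^2,\qquad D_2=M_2^2+z\bar zk^2,\qquad p_i=\frac{zD_2}{zM_i^2+\bar z|\mu|^2+z\bar zk^2}.$$
The coupling factors are
$$
\begin{gathered}
K_\gamma=4s_W^2,\qquad K_Z=(1-4s_W^2)\Big(1-\frac{p_2}{2c_W^2}\Big),\\
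K_W=\frac12\Big[(3z-1)p_2-t^2\frac{M_1}{M_2}\bar z\,p_1\Big],
\end{gathered}\tag{9}
$$
and the boson propagators give
$$w_V=\frac{k^2}{k^2+m_V^2}\Big[\frac{c_\beta^2}{k^2+m_S^2}+\frac{s_\beta^2-z\bar z}{k^2+m_A^2}\Big].\tag{10}$$
Here $m_S=m_h$ for $V=\gamma,Z$, and $m_S=0$ for $V=W$.

## 4 The upper bound on the muon electric dipole moment

We impose two conditions on mass ratios,
$$t^2h_*\le\frac{M_1}{M_2}\le\frac1{t^2},\qquad m_{\tilde e_L}\le(1+\sqrt2)\,m_{\tilde e_R},\tag{11}$$
with $h_*=1.155$. The first reads $0.35\le M_1/M_2\le3.3$. It includes gaugino mass unification.

Appendix A shows that $0\le n\le1$ and $0\le h\le h_*$ for all masses. It also shows that Eq. (11) implies
$$2n(M_1,m_{\tilde e_R})-n(M_1,m_{\tilde e_L})\le h(M_1,m_{\tilde e_L}),\qquad\eta\,h(M_1,m)\le h(M_2,m).\tag{12}$$
Since $b_e\ge0$, it follows that
$$H_e\ge h(M_2,m_{\tilde e_L})-\eta\,h(M_1,m_{\tilde e_L})\ge0.\tag{13}$$

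For the muon we use $G^L_{22}\le(zm_L^2+\bar zM_1^2)^{-1}\le(2\sqrt{z\bar z}\,m_LM_1)^{-1}$, and likewise for $G^R$. This gives $0\le b_\mu\le|\mu|^2/(2m_Lm_R)$. Also $H_\mu\ge-2\eta$, and $\eta\le1/h_*<h_*$. Hence, for any flavor mixing,
$$|H_\mu|\le\hat H\equiv h_*+\eta\Big(1+\frac{|\mu|^2}{2m_Lm_R}\Big).\tag{14}$$

Next we show that all three channels in $\Lambda$ are nonnegative. The factors $w_V$ are positive for $\tan\beta\ge1$. They are symmetric under $z\leftrightarrow\bar z$, as are $D_\mu$ and $D_2$. Since $0\le p_2\le1$, we have $K_Z\ge0$.

For the $W$ channel, put $\rho=\max(M_1/M_2,M_2/M_1)$. The definition of $p_i$ gives $M_1p_1\le\rho M_2p_2$, and Eq. (11) gives $t^2\rho\le1$. Therefore $K_W\ge(2z-1)p_2$. Now $p_2=zD_2/(zD_2+\bar zD_\mu)$ obeys $p_2(z)\ge p_2(\bar z)$ for $z\ge1/2$, so the integral is nonnegative.

We may thus keep only the photon channel. With $z\bar z\le\min(z,\bar z)$,
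$$\int_0^1dz\,\frac{|\mu|^2M_2^2}{D_\mu D_2}\ge2\int_0^{1/2}\frac{dz}{(1+zk^2/m_\chi^2)^2}=\frac1{1+k^2/2m_\chi^2}.$$
Using $z\bar z\le1/4$ in $w_\gamma$ and integrating over $k^2$, we get
$$\Lambda\ge4s_W^2\lambda>0,\qquad\lambda=c_\beta^2\,j\Big(\frac{2m_\chi^2}{m_h^2}\Big)+\Big(s_\beta^2-\frac14\Big)\,j\Big(\frac{2m_\chi^2}{m_A^2}\Big),\tag{15}$$
where $j(y)=y\ln y/(y-1)$ is an increasing function.

By Eqs. (13) and (15), the two terms of $d_e^\phi$ in Eq. (4) cannot cancel. The prefactor, including $\sin\phi$, drops out of the ratio $d_\mu^\phi/d_e^\phi$. This gives our main result,
$$\boxed{\;|d_\mu^\phi|\le R\,|d_e^\phi|,\qquad R=\frac{m_\mu}{m_e}\Big[1+\frac{\pi\hat H}{\alpha_2\Lambda}\Big]\le\frac{m_\mu}{m_e}\Big[1+\frac{\pi\hat H}{4\alpha\lambda}\Big].\;}\tag{16}$$
Suppose that the trilinear terms vanish and at most one of ${\bf m}_L^2$, ${\bf m}_R^2$ mixes flavors. Then $d_\ell=d_\ell^\phi$, and Eq. (16) relates the complete EDMs.

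The factor $R$ is close to optimal, and its hypotheses cannot simply be dropped.

- Let the selectrons and the right-handed smuon and stau be very heavy, and let the left-handed smuon be much lighter than $|\mu|$, $M_1$ and $M_2$. Then $H_e\to0$ and $H_\mu\to1+\eta$, while $\hat H\to h_*+\eta$. So $R$ exceeds the attained ratio by less than 16%.
- If only $M_2$ carries the phase, with $\mu M_1$ real, one sets $t=0$ in $H_\ell$, $\hat H$ and $K_W$. The conditions (11) are then unnecessary. The ratio $R$ is reached for $|\mu|=M_2$, $m_L=0.30M_2$ and $m_{\tilde e_L}\to\infty$.
- The growth with $|\mu|^2$ is real. For unmixed smuons with $m_L=m_R=M_1$, $b_\mu$ equals two thirds of its upper bound.
- Some condition on $m_{\tilde e_L}/m_{\tilde e_R}$ is needed. As $m_{\tilde e_L}\to\infty$, $H_e$ takes every value in $(-2\eta,0)$, so $d_e^\phi$ can be tuned to zero whenever $\alpha_2\Lambda/\pi<2\eta$.

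We turn to the slepton phases considered in Ref. [9]. The electron EDM does not bound them uniformly in $m_A$, since $d_e^{sf}$ decouples with the heavy Higgs doublet. We use instead the standard tree-level conditions for an absolutely stable vacuum [18],
$$v_d|a_{ii}|\le\sqrt3\,m_i\bar m,\qquad v_d|a_{23}|,\;v_d|a_{32}|\le\sqrt{m_\mu^2+m_\tau^2}\;\bar m.\tag{17}$$
Here $\bar m^2=\max_i({\bf m}_L^2)_{ii}+\max_j({\bf m}_R^2)_{jj}+m_{H^\pm}^2$, with $i,j=2,3$. We have used $m_{H_d}^2+|\mu|^2\le m_{H^\pm}^2$.

Let $\delta_L$ be $|({\bf m}_L^2)_{23}|$ divided by the larger eigenvalue of that block, and define $\delta_R$ similarly. Inverting the $2\times2$ matrix gives $|G^L_{23}|\le\delta_L/(zm_L^2+\bar zM_1^2)$. We bound the four terms of Eq. (7) as we did $b_\mu$, and find
$$|d_\mu^S|\le\frac{\sqrt3\,eg'^2m_\mu\bar m}{128\pi^2M_1m_Lm_R}\Big[1+9.8(\delta_L+\delta_R)+16.9\,\delta_L\delta_R\Big(1+\frac{|\mu|\tan\beta}{\sqrt3\,\bar m}\Big)\Big].\tag{18}$$
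With all phases present,
$$|d_\mu|\le R\,|d_e-d_e^{sf}|+\frac{m_\mu}{m_e}|d_e^{sf}|+|d_\mu^S|.\tag{19}$$

## 5 Numerical results and discussion

All numbers below come from evaluating the closed formulae. We use $\alpha=1/128$, $s_W^2=0.231$ and $m_h=125.1$ GeV. Applying the limit of Ref. [4] to $d_e^\phi$, Eq. (16) becomes
$$|d_\mu^\phi|\le\Big(8.5\times10^{-28}+8.53\times10^{-26}\,\frac{\hat H}{\lambda}\Big)\,e\cdot{\rm cm}.\tag{20}$$
For $M_2\le2M_1$ and $|\mu|^2\le m_Lm_R$ we have $\hat H<2.1$. The table gives the resulting bound for $m_\chi\ge200$ GeV, in units of $10^{-24}\,e\cdot$cm. It holds for every phase $\phi$ and every slepton spectrum obeying these conditions and Eq. (11).

| $m_A/m_\chi$ | 1 | 3 | 10 | 30 | $\infty$ |
|---|---|---|---|---|---|
| $\tan\beta=5$ | 0.17 | 0.47 | 1.4 | 2.1 | 2.3 |
| $\tan\beta=10$ | 0.18 | 0.54 | 2.3 | 6.0 | 9.0 |
| $\tan\beta=50$ | 0.18 | 0.56 | 3.0 | 17 | 230 |

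For $m_A\le10m_\chi$ we have $\lambda\ge\frac34j(0.02)$, so $|d_\mu^\phi|<3.0\times10^{-24}\,e\cdot$cm at any $\tan\beta$. Within this class of spectra, a signal at the PSI sensitivity would require both $\tan\beta>25$ and $m_A>60\,m_\chi$.

Ref. [14] has a benchmark with $|\mu|=M_2=m_L=250$ GeV, $\tan\beta=30$, $m_{H^\pm}=300$ GeV and a phase in $M_2$ only. There Eq. (4) gives a one-loop term of $5.6\times10^{-22}\sin\phi\;e\cdot$cm. Equation (15) gives a two-loop term of at least $5.9\times10^{-24}|\sin\phi|\;e\cdot$cm. These agree with the values found in that paper, about $5\times10^{-22}\,e\cdot$cm at $\phi\simeq60^\circ$ and at most about $7\times10^{-24}\,e\cdot$cm respectively. Our bound shows that no choice of slepton masses now allows more than $1.2\times10^{-25}\,e\cdot$cm from this phase.

Ref. [9] takes $M_1=1$ TeV, $m_{H^\pm}=300$ GeV, diagonal smuon and stau entries of $(608\ {\rm GeV})^2$, and $\delta_{L,R}\simeq3\times10^{-4}$. With its values $M_2=500$ GeV and $|\mu|=200$ GeV, we find for $\tan\beta\le50$
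$$|d_\mu^S|<9.1\times10^{-25}\,e\cdot{\rm cm},\qquad|d_\mu^\phi|<1.6\times10^{-25}\,e\cdot{\rm cm}.\tag{21}$$
For $\phi=0$, the case treated there, the total is below $10^{-24}\,e\cdot$cm for all slepton phases. This is ten times lower than the bound of Ref. [9]. The gain comes from the added requirement of a stable vacuum: the left–right entry of $1.2\times10^5\ {\rm GeV}^2$ used there violates Eq. (17) by a wide margin. Allowing an arbitrary $\phi$ raises the total only to $1.1\times10^{-24}\,e\cdot$cm, provided $d_e^{sf}$ does not cancel $d_e^\phi$.

Our results do not cover the following cases:

- a cancellation between $d_e^\phi$ and $d_e^{sf}$ at nonzero trilinear couplings;
- an independent bino phase;
- a metastable vacuum, for which Eq. (18) does not apply and $d_\mu^S$ can be larger.

We have also omitted terms of relative order $m_W^2/m_\chi^2$ and $m_Z^2/m_A^2$, QED running, and $\tan\beta$-enhanced corrections to the Yukawa couplings. We expect these to be of order 10–20% for the spectra above, but have not bounded them.

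## 6 Conclusion

We have bounded the violation of lepton EDM scaling that nondegenerate sleptons can produce. The one-loop and two-loop contributions of the $\mu$ phase to the electron EDM add constructively, so no choice of selectron masses within Eq. (11) can hide this phase. The resulting limit, Eq. (16), is analytic and nearly optimal, and it improves in proportion to the limit on $d_e$.

For the spectra of our table it lies between $2\times10^{-25}$ and $3\times10^{-24}\,e\cdot$cm when $m_A\le10m_\chi$. Under our assumptions, a muon EDM at the PSI sensitivity would point to phases in the slepton sector, a heavy higgsino, or large $\tan\beta$ with a very heavy Higgs doublet.

## Appendix A: Inequalities for the one-loop functions

Let $U=u(|\mu|,m)\,u(M,m)$. It increases with $z$ from 0 to 1. Hence $0\le n\le1$, and $h-n=4\int_0^1dz\,(2z-1)U\ge0$.

Combining the two denominators in $h$ gives
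$$h(M,m)=\int_0^1d\tau\;k\Big(\tau\frac{m^2}{|\mu|^2}+(1-\tau)\frac{m^2}{M^2}\Big),\tag{A.1}$$
where
$$k(x)=2\int_0^1dz\,\frac{(3z-1)z^2}{(z+x\bar z)^2}=\frac{(1-x)(1-15x-4x^2)-x(4+14x)\ln x}{(1-x)^4}.$$
Its derivative satisfies
$$(1+2x)^3k'(x)=-4\int_0^1dz\,z^2\bar z\,(3z-1)\Big(\frac{1+2x}{z+x\bar z}\Big)^3.$$
The $x$ derivative of the last fraction has the sign of $3z-1$, so the right side decreases with $x$. Thus $k$ rises from $k(0)=1$ to a single maximum and then falls. Its values at $x=1/12$, $1/11$ and $1/10$ are 1.15465, 1.15484 and 1.15439. The maximum is 1.1548 at $x\simeq0.09$, so $h\le h_*$.

For the first inequality in Eq. (12), substitute $y=z/\bar z$. Then $U$ is an increasing function of $w=y/m^2$ alone. Integration by parts gives
$$h(M,m)+n(M,m)=2\int dU(w)\,\frac{1+2m^2w}{(1+m^2w)^2},\qquad2n(M,m)=2\int\frac{dU(w)}{(1+m^2w)^2}.$$
Put $Y=m_{\tilde e_L}^2w$ and $q=m_{\tilde e_L}^2/m_{\tilde e_R}^2$. It suffices that $(1+2Y)(1+Y/q)^2\ge(1+Y)^2$. The difference of the two sides is
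$$Y\Big[\frac2q+\Big(\frac4q+\frac1{q^2}-1\Big)Y+\frac{2Y^2}{q^2}\Big]\ge Y^2\Big[\Big(\frac2{\sqrt q}+\frac1q\Big)^2-1\Big],$$
by the inequality of arithmetic and geometric means. This is nonnegative for $\sqrt q\le1+\sqrt2$.

For the second inequality in Eq. (12), first let $M_1\le M_2$. The shape of $k$ implies $k(x')\le h_*k(x)$ for $x'\ge x$. By Eq. (A.1), $h(M_1,m)\le h_*h(M_2,m)$. The claim follows because $\eta h_*\le1$.

Now let $M_1\ge M_2$. The ratio $r(z)=u(M_1,m)/u(M_2,m)$ decreases with $z$ and is at most $M_1^2/M_2^2$. Hence $(3z-1)[r(z)-r(1/3)]\le0$, and
$$h(M_1,m)\le r(1/3)\,h(M_2,m)\le\frac{M_1^2}{M_2^2}\,h(M_2,m).$$
The claim follows because $\eta M_1^2/M_2^2=t^2M_1/M_2\le1$.

## Appendix B: The two-loop coefficient

**Inner loop.** Combine the higgsinos into a Dirac doublet $\Psi$. Write the Higgs doublets as $\Phi_u$ and $\Phi_d$. All three have hypercharge $1/2$. Then $\Phi_u$ couples to $\Psi_L$ and $\Phi_d$ to $\Psi_R$, both through $(g\sigma^a\tilde W^a+g'\tilde B)/\sqrt2$.

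A phase requires one vertex of each kind. Both fermion propagators then flip chirality and have the form $m^*(-D^2+m^2-\sigma\cdot F/2)^{-1}$. Only the self-dual field $F^+$ enters $\sigma\cdot F$.

Let the external photon have field strength $F$ and small momentum $q$. Let the boson $V$ have field strength $F'$ and Euclidean momentum $k$. Attach the photon to a line with mass $m_1$ and Feynman parameter $x$, and put $\Delta=xm_1^2+\bar xm_2^2+x\bar xk^2$.

The two spin terms give $x(F\cdot F'+F\cdot\tilde F')/\Delta$. The orbital vertices $(2l+q)^\mu(2l-k)^\nu$ give $-2x^2\bar x\,k^\mu q^\nu/\Delta$ after the loop momentum is shifted. With the spinor trace, this corresponds to $-2x^2\bar x\,F\cdot F'/\Delta$. The remaining part is longitudinal in $V$ and cancels against the mixing diagrams [13, 19]. The vertex is therefore proportional to
$$\int_0^1dx\,\frac x\Delta\Big[(1-x\bar x)\,F^+\!\cdot F'^+-x\bar x\,F^-\!\cdot F'^-\Big].\tag{B.1}$$
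For $m_1=m_2$ this reproduces the usual scalar and pseudoscalar weights, $1-2x\bar x$ and 1.

**Outer loop.** The dipole operator $L\,\sigma\cdot F^+E$ receives only the $F^+\cdot F'^+$ term. That term is multiplied by the sum of the left- and right-handed lepton couplings to $V$, and integrated with $\int dk^2\,k^2$ times the two boson propagators (see Ref. [14]).

Let $\Delta_h$ and $\Delta_A$ be the propagators of the light and heavy doublets. The term $\Phi_u^\dagger\Phi_d$ and its conjugate contribute
$$e^{-i\phi}s_\beta(c_\beta^2\Delta_h+s_\beta^2\Delta_A)(1-x\bar x)-e^{i\phi}s_\beta c_\beta^2(\Delta_h-\Delta_A)\,x\bar x.\tag{B.2}$$
The imaginary part is $-s_\beta\sin\phi\,[c_\beta^2\Delta_h+(s_\beta^2-x\bar x)\Delta_A]$. This gives Eq. (10). For the light doublet, the assignment of masses to the three channels is that of Eq. (7) of Ref. [12].

**Group factors.** The vertices of $V$ and of the exchanged Higgs boson cut the inner loop into two arcs. One arc is purely higgsino or purely gaugino. The other is mixed: it carries the vacuum expectation value, which takes a divided difference of $1/\Delta$ in that arc's squared mass.

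We choose $z=x$ or $\bar x$ so that it multiplies $M_2^2$ in the denominator containing both masses. Let $T$ be the generator of $V$ on a doublet, and let $Q={\rm diag}(1,0)$. The group factors below act on the vacuum direction $(0,1)^T$.

| $V$ attached to | Photon on | Integrand $\times D_\mu D_2$ | Group factor |
|---|---|---|---|
| higgsino | pure arc | $\bar zp_2$ | $2\,{\rm tr}\,QT-QT$ |
| higgsino | mixed arc | $zp_2$ | $2\,{\rm tr}\,QT$ |
| wino | pure arc | $z(1-p_2)$ | $2\,{\rm tr}\,QT-2T+4QT$ |
| wino | mixed arc | $\bar z(1-p_2)$ | $2\,{\rm tr}\,QT-2T$ |

The first two factors are $\sigma^aQT\sigma^a$ and $\sigma^aTQ\sigma^a$, reduced with $\sigma^aN\sigma^a=2\,{\rm tr}N-N$.

For the last two, gauge invariance of the Yukawa vertex replaces the generator along the wino line by the higgsino generator minus the Higgs generator. This gives, respectively,
$$\sigma^aQT\sigma^a-\sigma^aQ\sigma^aT-Q\sigma^aT\sigma^a+3QT,\qquad\sigma^aTQ\sigma^a-T\sigma^aQ\sigma^a.$$
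For the bino only the first row survives. It has factor $QT$, integrand $\bar zp_1$ and relative weight $t^2M_1/M_2$.

For $\gamma$, $Z$ and $W$ we have $T=Q$, $T_3-s_W^2Q$ and $\sigma^+$. The corresponding lepton factors are $-2e^2$, $-g^2(1-4s_W^2)/2c_W^2$ and $g^2/2$. Summing the rows gives $-g^2K_V$, with $K_V$ as in Eq. (9). In $K_W$ we have dropped a term $1-2z$, which integrates to zero.

**Normalization and sign.** We normalize to the photon–$h$ contribution in Eqs. (12a) and (21a) of Ref. [12]. For $|\mu|=M_2\gg m_h$ its magnitude is
$$\frac{e\,\alpha g^2m_\ell\,s_\beta c_\beta|\sin\phi|}{16\pi^3M_2^2}\Big(\ln\frac{M_2^2}{m_h^2}+1\Big).$$
Equations (4) and (8) reproduce this.

The first term of Eq. (B.2) and the one-loop diagrams multiply the same operator $\Phi_u^\dagger L\,\sigma\cdot F^+E$, with the same phase $(\mu M_2)^*$. Their relative sign in the EDM therefore equals their relative sign in the $\tan\beta$-enhanced magnetic moment for real $\mu$. Both contributions to that moment have the sign of $\mu$, by Eqs. (5) and (29) of Ref. [20]. This fixes the plus sign in Eq. (4).

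**A check of the $W$ term.** At $k=0$, the integrals of $K_V$ reproduce the mass dependence of the logarithmic coefficients in Eqs. (21) and (22) of Ref. [12]. However, our $W$ term adds to the photon term, whereas the arXiv version of that paper has the opposite sign.

The effective theory decides between the two. For $|\mu|=M_2$, the spin terms of the wino loop generate the CP-odd Higgs–gauge operators in the ratio
$$C_{\tilde W}:C_{\tilde B}:C_{\tilde WB}=15g^2:3g'^2:-6gg'.$$
These operators mix into $d_e$ through the combination $C_{\tilde W}+3C_{\tilde B}-3C_{\tilde WB}/(2s_Wc_W)$ [21], which is proportional to $1+3t^2/4$. The wino part of Eq. (9) gives
$$4s_W^2+\frac{(1-4s_W^2)(3-4s_W^2)}{4c_W^2}+\frac14=1+\frac34t^2,$$
in agreement. Reversing the sign of the $W$ term, the last one on the left, would spoil this. Our sign also matches that found for $WH^\pm$ exchange in Ref. [13].
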